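\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\so}{\scriptscriptstyle \rm I}
\newcommand{\st}{\scriptscriptstyle \rm I\hspace{-1pt}I}
\newcommand{\Res}{\mathop{\rm Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the formulas for the highest\\[1ex]
coefficient in $SU(3)$-invariant integrable models}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Belliard, Pakuliak, Ragoucy and Slavnov gave six sums over partitions and four multiple integrals
for the highest coefficient of scalar products in $SU(3)$-invariant models. We derive all of them
from one application of Liouville's theorem. When the parameters of one Bethe vector are translated
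together, the highest coefficient decays, and each pole met on the way has a residue consisting of a
single term. These properties determine it, and they can be read off both from the lattice and from
the sums.
\end{abstract}

\section{Introduction}

In a model solvable by the algebraic Bethe ansatz, the scalar product of two Bethe vectors is built
from a rational function called the highest coefficient. For $\mathfrak{gl}_2$ this function is the
domain wall partition function. Korepin \cite{Kor82} characterized it by a recursion in one
variable, and Izergin \cite{Ize87} solved the recursion by a determinant $K_n$. For the
$SU(3)$-invariant $R$-matrix, Reshetikhin \cite{Res86} identified the highest coefficient with the
partition function $Z_{a,b}(\bar t;\bar x|\bar s;\bar y)$ of a three-colour vertex model.

The first explicit formula for $Z_{a,b}$ is due to Wheeler \cite{Whe12}, who reordered the rows of
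the lattice by repeated use of commutation relations. Belliard, Pakuliak, Ragoucy and Slavnov
\cite{BelPRS12} extended it to a list of six sums and four integrals. Their proof treats $Z_{a,b}$
as a function of one variable $s_b$. It therefore has to deal with the pole at $s_b=t_a$, whose
residue is a sum of $a$ terms in which a variable passes from one set to another. Four of the sums
are obtained from this recursion. The other two are reached by moving the contours of multiple
integrals, which needs a separate proof that certain poles do not contribute. Later work treats the
trigonometric case \cite{PakRS13} and higher rank \cite{HutLPRS20} through the action of the
monodromy matrix on Bethe vectors, and uses contour integrals again for $\mathfrak{gl}(2|1)$
\cite{HutLPRS16}.

The present paper proves the whole list of \cite{BelPRS12} without these tools. Instead of varying
one variable, we make the substitution
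\begin{equation}\label{shift}
(\bar t,\bar s)\longrightarrow(\bar t+\lambda,\;\bar s+\lambda)
\end{equation}
and vary $\lambda$. The differences $s_j-t_k$ and $x_j-y_k$ stay constant, so the difficult poles
are never met. Only the poles at $s_j=y_k$ and $x_j=t_k$ remain, and each of their residues is a
single smaller highest coefficient times a product. The many-term recursion is not needed, and we
obtain it at the end as a corollary. The only fact taken without proof is the Yang--Baxter equation.

Several ingredients are known. Matching residues is the method of \cite{Kor82,Ize87}. The one-term
residues go back to \cite{Res86}, and were established for $\mathfrak{gl}(m|n)$ in
\cite{HutLPRS17}. For the symmetry \eqref{dual} below see \cite{PakRS13,LiaPRS18}. Deforming
several variables by one parameter, so that only factorizing poles are seen, is the idea of the
on-shell recursions for scattering amplitudes \cite{BriCFW05,Ris05}. What appears to be new is that
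the one-term residues and the decay along \eqref{shift} are enough to determine $Z_{a,b}$.

Section~\ref{S-Def} defines $Z_{a,b}$, and Section~\ref{S-Res} states the results together with
this characterization. The sum formulas are proved in Section~\ref{S-Sum} and the integral
representations in Section~\ref{S-Int}. Section~\ref{S-Rec} contains the recursions. The four
properties of $K_n$ that we use are derived from the determinant in Appendix~\ref{A-K}.

\section{Definitions and notations\label{S-Def}}

Fix $c\ne0$ and put
\begin{equation}
g(u,v)=\frac{c}{u-v},\qquad f(u,v)=1+g(u,v),\qquad h(u,v)=\frac{f(u,v)}{g(u,v)}=\frac{u-v+c}{c}.
\end{equation}
We shall often use
\begin{equation}\label{ff}
f(u-c,v)\,f(v,u)=1.
\end{equation}
Let $\mathbf P$ be the permutation of $\mathbb C^3\otimes\mathbb C^3$. The matrix
$R(u,v)=\mathbf I+g(u,v)\mathbf P$ obeys the Yang--Baxter equation
\begin{equation}\label{YB}
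R_{12}(u,v)R_{13}(u,z)R_{23}(v,z)=R_{23}(v,z)R_{13}(u,z)R_{12}(u,v).
\end{equation}

Our conventions are those of \cite{BelPRS12}. A bar marks a set of variables, roman subscripts
mark the parts of a partition, and $\bar x_{\check p}=\bar x\setminus x_p$. If an argument of $f$,
$g$ or $h$ is a set, the product over that set is understood. All variables are generic.

Let $\#\bar t=\#\bar x=a$ and $\#\bar s=\#\bar y=b$. Reshetikhin's lattice has $N=a+b$ rows and
$N$ columns. The rows carry the parameters $\bar w=\{\bar s,\bar x\}$, with the $\bar s$-rows below
the $\bar x$-rows. The columns carry $\bar y$ and $\bar t$, with the $\bar y$-columns on the left.
Every edge has a colour $1$, $2$ or $3$. We orient the lines and fix the boundary colours as follows:
\begin{center}
\begin{tabular}{l|cccc}
line & $\bar s$ & $\bar x$ & $\bar y$ & $\bar t$\\ \hline
direction & right & right & up & down\\
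enters with colour & 2 & 2 & 3 & 1\\
leaves with colour & 3 & 1 & 2 & 2
\end{tabular}
\end{center}
The crossing of a row $w$ with a column $y$ is weighted by $R(y,w)$, and its crossing with a
column $t$ by $R(w,t)$. Thus two lines either keep their colours, with weight $1$, or exchange them,
with weight $g$. For equal colours the two options add up to $f$. (The crossings with the upward
columns are the dotted vertices of \cite{BelPRS12}.) The highest coefficient $Z_{a,b}$ is the sum
over all colourings of the product of the weights. Equivalently, with
\[
T_\alpha(y)=R_{\alpha N}(y,w_N)\cdots R_{\alpha1}(y,w_1),\qquad
\hat T_\alpha(t)=R_{1\alpha}(w_1,t)\cdots R_{N\alpha}(w_N,t),
\]
and with $T_{ij}$, $\hat T_{ij}$ their entries in the auxiliary space $\alpha$,
\begin{equation}\label{Z-def}
Z_{a,b}(\bar t;\bar x|\bar s;\bar y)=\langle 3^b\,1^a|\;\hat T_{21}(t_a)\cdots\hat T_{21}(t_1)\;
T_{23}(y_b)\cdots T_{23}(y_1)\;|2^{N}\rangle .
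\end{equation}

Finally, ``$F\simeq G$ at $u=v$'' means that $F-G$ is regular at generic points of the hyperplane
$u=v$.

\section{Main results\label{S-Res}}

The formulas are written in terms of the Izergin determinant
\begin{equation}\label{K-def}
K_n(\bar u|\bar v)=\prod_{j<k}g(u_k,u_j)g(v_j,v_k)\cdot h(\bar u,\bar v)\,
\det_n\frac{g(u_j,v_k)}{h(u_j,v_k)},\qquad K_0=1.
\end{equation}
In this section $Z_{a,b}$ stands for $Z_{a,b}(\bar t;\bar x|\bar s;\bar y)$, and
\[
\bar w=\{\bar s,\bar x\},\qquad \bar\eta=\{\bar y+c,\bar t\}.
\]
Theorems~\ref{T-sum}, \ref{T-int} and Proposition~\ref{P-rec} are the results of \cite{BelPRS12}.
The first sum is Wheeler's.

\subsection{Sum formulas}

\begin{thm}\label{T-sum}
Summing over partitions of $\bar w$ with $\#\bar w_{\so}=b$, $\#\bar w_{\st}=a$, one has
\begin{align}
Z_{a,b}&=(-1)^b\sum K_b(\bar s-c|\bar w_{\so})K_a(\bar w_{\st}|\bar t)K_b(\bar y|\bar w_{\so})
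f(\bar w_{\so},\bar w_{\st})\label{S1}\\
&=(-1)^a\sum K_a(\bar w_{\st}-c|\bar x)K_a(\bar w_{\st}|\bar t)K_b(\bar y|\bar w_{\so})
f(\bar w_{\so},\bar w_{\st}).\label{S2}
\end{align}
Summing over partitions of $\bar\eta$ with $\#\bar\eta_{\so}=a$, $\#\bar\eta_{\st}=b$, one has
\begin{align}
Z_{a,b}&=(-1)^af(\bar y,\bar x)f(\bar s,\bar t)\sum K_a(\bar t-c|\bar\eta_{\so})
K_a(\bar x|\bar\eta_{\so})K_b(\bar\eta_{\st}-c|\bar s)f(\bar\eta_{\so},\bar\eta_{\st})\label{S3}\\
&=(-1)^bf(\bar y,\bar x)f(\bar s,\bar t)\sum K_b(\bar\eta_{\st}-c|\bar y+c)
K_a(\bar x|\bar\eta_{\so})K_b(\bar\eta_{\st}-c|\bar s)f(\bar\eta_{\so},\bar\eta_{\st}).\label{S4}
\end{align}
Summing over partitions of $\bar t$ and $\bar x$ with $\#\bar t_{\so}=\#\bar x_{\so}=n$,
$0\le n\le a$, one has
\begin{multline}\label{S5}
Z_{a,b}=\sum(-1)^nf(\bar s,\bar t_{\so})f(\bar y,\bar x_{\st})f(\bar t_{\so},\bar t_{\st})
f(\bar x_{\st},\bar x_{\so})\\
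\times K_n(\bar x_{\so}|\bar t_{\so})K_{a-n}(\bar x_{\st}|\bar t_{\st}-c)
K_{b+n}(\bar y,\bar t_{\so}-c|\bar s,\bar x_{\so}).
\end{multline}
Summing over partitions of $\bar s$ and $\bar y$ with $\#\bar s_{\so}=\#\bar y_{\so}=n$,
$0\le n\le b$, one has
\begin{multline}\label{S6}
Z_{a,b}=\sum(-1)^nf(\bar s_{\st},\bar t)f(\bar y_{\so},\bar x)f(\bar s_{\so},\bar s_{\st})
f(\bar y_{\st},\bar y_{\so})\\
\times K_n(\bar y_{\so}|\bar s_{\so})K_{b-n}(\bar y_{\st}+c|\bar s_{\st})
K_{a+n}(\bar s_{\so},\bar x|\bar y_{\so}+c,\bar t).
\end{multline}
\end{thm}

In particular, $Z_{a,0}=K_a(\bar x|\bar t)$ and $Z_{0,b}=K_b(\bar y|\bar s)$.

\subsection{Integral representations}

The symbol $\oint_{\bar\xi}$ means that each $z_j$ runs over small positively oriented circles
around the points of $\bar\xi$. We use the measure
\[
d\mu_n(\bar z)=\frac{dz_1\cdots dz_n}{(2\pi ic)^n\,n!}\;\prod_{j\ne k}\frac1{f(z_j,z_k)}.
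\]

\begin{thm}\label{T-int}
The highest coefficient is given by each of the integrals
\begin{align}
Z_{a,b}&=\oint_{\bar w}K_b(\bar s-c|\bar z)K_b(\bar y|\bar z)K_{a+b}(\bar w|\bar t,\bar z+c)
f(\bar z,\bar w)\,d\mu_b(\bar z)\label{I1}\\
&=(-1)^a\oint_{\bar w}K_a(\bar z|\bar x+c)K_a(\bar z|\bar t)K_{a+b}(\bar y,\bar z-c|\bar w)
f(\bar w,\bar z)\,d\mu_a(\bar z)\label{I2}\\
&=f(\bar y,\bar x)f(\bar s,\bar t)\oint_{\bar\eta}K_a(\bar t-c|\bar z)K_a(\bar x|\bar z)
K_{a+b}(\bar\eta-c|\bar s,\bar z)f(\bar z,\bar\eta)\,d\mu_a(\bar z)\label{I3}\\
&=(-1)^bf(\bar y,\bar x)f(\bar s,\bar t)\oint_{\bar\eta-c}K_b(\bar z|\bar s)K_b(\bar z|\bar y+c)
K_{a+b}(\bar x,\bar z|\bar\eta)f(\bar\eta-c,\bar z)\,d\mu_b(\bar z).\label{I4}
\end{align}
\end{thm}

{\sl Remark.} The arXiv text of \cite{BelPRS12} has $K_{a+b}(\bar x,\bar z|\bar\eta-c)$ in
\eqref{I4}. This is a misprint: for $a=0$, $b=1$ it would give $g(y,s)^2$ instead of $g(y,s)$.

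\subsection{Recursions and a characterization of $Z_{a,b}$}

\begin{prop}\label{P-rec}
The function $Z_{a,b}$ is symmetric in each of its four sets and vanishes when any one argument
tends to infinity. In the variable $s_b$ it has only simple poles, located at $\bar y$ and $\bar t$,
and
\begin{align}
\Res_{s_b=y_b}Z_{a,b}&=-c\,f(y_b,\bar s_{\check b})f(\bar y_{\check b},y_b)f(y_b,\bar x)\,
Z_{a,b-1}(\bar t;\bar x|\bar s_{\check b};\bar y_{\check b}),\label{Rec1}\\
\Res_{s_b=t_a}Z_{a,b}&=c\,f(\bar s_{\check b},t_a)f(t_a,\bar t_{\check a})\sum_{p=1}^a
g(x_p,t_a)f(\bar x_{\check p},x_p)\,
Z_{a-1,b}(\bar t_{\check a};\bar x_{\check p}|\{\bar s_{\check b},x_p\};\bar y).\label{Rec2}
\end{align}
\end{prop}

We now state the characterization on which all the proofs rest. We consider rational functions of
$\bar t,\bar x,\bar s,\bar y$ whose denominators are products of factors $u-v+kc$ with
$k\in\mathbb Z$. Such a factor, and the corresponding pole, is called {\it mixed} if one of $u,v$
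belongs to $\{\bar t,\bar s\}$ and the other to $\{\bar x,\bar y\}$. Factors that are not mixed are
invariant under \eqref{shift}. A family $F_{a,b}(\bar t;\bar x|\bar s;\bar y)$, $a,b\ge0$, of such
functions is {\it admissible} if it has the following properties.
\begin{itemize}
\item[(i)] $F_{0,0}=1$, and $F_{a,b}$ is symmetric in each of the four sets.
\item[(ii)] The only mixed poles are $s_j=y_k$ and $x_j=t_k$. At $s_b=y_b$ and at $x_a=t_a$,
respectively,
\begin{align}
F_{a,b}&\simeq g(y_b,s_b)\,f(y_b,\bar s_{\check b})f(\bar y_{\check b},y_b)f(y_b,\bar x)\,
F_{a,b-1}(\bar t;\bar x|\bar s_{\check b};\bar y_{\check b}),\label{R1}\\
F_{a,b}&\simeq g(x_a,t_a)\,f(t_a,\bar t_{\check a})f(\bar x_{\check a},t_a)f(\bar s,t_a)\,
F_{a-1,b}(\bar t_{\check a};\bar x_{\check a}|\bar s;\bar y).\label{R2}
\end{align}
\item[(iii)] If $a+b>0$, then $F_{a,b}(\bar t+\lambda;\bar x|\bar s+\lambda;\bar y)\to0$ as
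$\lambda\to\infty$.
\end{itemize}

\begin{prop}\label{P-uni}
There is at most one admissible family.
\end{prop}

\begin{prop}\label{P-Z}
The family $Z_{a,b}$ is admissible.
\end{prop}

Proposition~\ref{P-Z} is proved in Section~\ref{S-Lat}, using only the definition of the lattice.

\section{Proofs of the sum formulas\label{S-Sum}}

We begin with Proposition~\ref{P-uni}. Let $D_{a,b}$ be the difference of two admissible families.
Then $D_{0,0}=0$, and we use induction on $a+b$. By (i), (ii) and the induction hypothesis,
$D_{a,b}$ has no mixed poles. Its denominator is therefore invariant under \eqref{shift}, so
$D_{a,b}(\bar t+\lambda;\bar x|\bar s+\lambda;\bar y)$ is a polynomial in $\lambda$. By (iii) this
polynomial is zero. \qed

\medskip
In view of Proposition~\ref{P-Z}, a formula is proved once its right-hand side is shown to be
admissible. We check this for two sums, and deduce the others from a symmetry. The properties
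(K1)--(K4) of $K_n$ are listed in Appendix~\ref{A-K}. For both sums, (i) is immediate from (K1).

\subsection{Partitions of $\bar s$ and $\bar x$}

The sets $\bar s\cap\bar w_{\st}$ and $\bar x\cap\bar w_{\so}$ have the same cardinality $m$. Put
\[
C=(-1)^mK_m\bigl((\bar s\cap\bar w_{\st})-c\,\big|\,\bar x\cap\bar w_{\so}\bigr).
\]
By (K3), $C=(-1)^bK_b(\bar s-c|\bar w_{\so})=(-1)^aK_a(\bar w_{\st}-c|\bar x)$. Hence, as noted in
\cite{BelPRS12}, the sums \eqref{S1} and \eqref{S2} agree term by term. Both equal
\begin{equation}\label{W}
\sum C\;K_b(\bar y|\bar w_{\so})\,K_a(\bar w_{\st}|\bar t)\,f(\bar w_{\so},\bar w_{\st}).
\end{equation}

{\sl Poles.} Besides $s_j=y_k$ and $x_j=t_k$, a term of \eqref{W} can have two kinds of mixed
poles. The factor $C$ has a simple pole at $x_k=s_j-c$ when $x_k\in\bar w_{\so}$ and
$s_j\in\bar w_{\st}$. In that case the term contains $f(x_k,s_j)$, which vanishes there. The product
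$f(\bar w_{\so},\bar w_{\st})$ has a simple pole at $s_j=x_k$ when these variables lie in different
parts. Pair such a term of \eqref{S1} with the one in which they change parts. At $s_j=x_k$ all
factors of the two terms agree, except $f(s_j,x_k)$ and $f(x_k,s_j)$, whose residues are opposite.
So neither pole is present in the sum.

{\sl Residues.} The terms singular at $s_b=y_b$ are those with $s_b\in\bar w_{\so}$. Apply (K2)
to $K_b(\bar y|\bar w_{\so})$, and take $f(s_b,\bar w_{\st})$ out of
$f(\bar w_{\so},\bar w_{\st})$. This produces the factor
\[
g(y_b,s_b)\,f(\bar y_{\check b},y_b)\,f(y_b,\bar w\setminus s_b),
\]
which is the same for all partitions. Since $C$ does not involve $s_b$, what remains is the sum
\eqref{W} without $s_b$ and $y_b$. This is \eqref{R1}. Likewise, the terms singular at $x_a=t_a$
have $x_a\in\bar w_{\st}$, and $C$ does not involve $x_a$. Here $K_a(\bar w_{\st}|\bar t)$ and
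$f(\bar w_{\so},x_a)$ produce $g(x_a,t_a)f(t_a,\bar t_{\check a})f(\bar w\setminus x_a,t_a)$, which
gives \eqref{R2}.

{\sl Decay.} By (K4), every factor in \eqref{W} is bounded under \eqref{shift}, and $C\to0$ if
$m>0$. The term with $m=0$ contains $K_b(\bar y|\bar s)K_a(\bar x|\bar t)$, which tends to zero if
$a+b>0$. This proves \eqref{S1} and \eqref{S2}.

\subsection{Partitions of $\bar t$ and $\bar x$}

{\sl Poles and residues.} By (K1), the mixed poles of the terms of \eqref{S5} are $s_j=y_k$,
$x_j=t_k$ and $x_j=t_k-c$.

At $s_b=y_b$ only the last determinant is singular. By (K2) it produces
\[
g(y_b,s_b)\,f(y_b,\bar s_{\check b})f(y_b,\bar x_{\so})\,f(\bar y_{\check b},y_b)
f(\bar t_{\so}-c,y_b).
\]
The variables $s_b$ and $y_b$ also occur in the prefactor, through
$f(s_b,\bar t_{\so})f(y_b,\bar x_{\st})$. By \eqref{ff}, the product of these two expressions is the
coefficient in \eqref{R1}. So \eqref{R1} holds term by term.

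A term can be singular at $x_a=t_a$ or at $x_a=t_a-c$ only if $x_a$ and $t_a$ lie in parts with the
same label. Let $U$ be a term of the sum for $(a-1,b)$, with parts
$\bar t_{\so},\bar t_{\st},\bar x_{\so},\bar x_{\st}$. Let $U_{\so}$ and $U_{\st}$ be the terms
obtained from it by adding $t_a,x_a$ to the first parts and to the second parts, respectively. Passing
from $U$ to $U_{\so}$ enlarges the first and third determinants and multiplies the prefactor by
$-f(\bar s,t_a)f(t_a,\bar t_{\st})f(\bar x_{\st},x_a)$. Passing to $U_{\st}$ enlarges the second
determinant and multiplies the prefactor by $f(\bar y,x_a)f(\bar t_{\so},t_a)f(x_a,\bar x_{\so})$.

At $x_a=t_a$ the term $U_{\st}$ is regular. In $U_{\so}$, apply (K2) to the first determinant and
(K3) to the third:
\[
U_{\so}\simeq g(x_a,t_a)\,f(t_a,\bar t_{\so})f(\bar x_{\so},t_a)\cdot
f(\bar s,t_a)f(t_a,\bar t_{\st})f(\bar x_{\st},t_a)\;U .
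\]
This is \eqref{R2}. At $x_a=t_a-c$, apply (K3) to the first determinant of $U_{\so}$, and (K2) to
its third determinant and to the second determinant of $U_{\st}$. Using
$f(\bar s,t_a)f(t_a-c,\bar s)=1$, we find
\begin{gather*}
U_{\so}\simeq g(t_a-c,x_a)\,\Lambda\,U,\qquad U_{\st}\simeq g(x_a,t_a-c)\,\Lambda\,U,\\
\Lambda=f(\bar y,x_a)\,f(\bar t_{\so},t_a)f(t_a,\bar t_{\st})\,f(x_a,\bar x_{\so})f(\bar x_{\st},x_a).
\end{gather*}
Since $g$ is antisymmetric, this pole cancels.

{\sl Decay.} By (K4), all factors are bounded under \eqref{shift}. If $a>0$, the product of the first
two determinants tends to zero. If $a=0<b$, the sum is $K_b(\bar y|\bar s)$, which also tends to
zero. This proves \eqref{S5}.

\subsection{The remaining sums}

We claim that
\begin{equation}\label{dual}
Z_{a,b}(\bar t;\bar x|\bar s;\bar y)=f(\bar y,\bar x)f(\bar s,\bar t)\,
Z_{b,a}(\bar s;\bar y|\bar t-c;\bar x-c).
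\end{equation}
The change of arguments commutes with \eqref{shift}, and the prefactor contains no mixed factors.
So the right-hand side inherits (i), (iii) and the location of the mixed poles from $Z_{b,a}$. At
$s_b=y_b$, equation \eqref{R2} for $Z_{b,a}$ and the prefactor give the coefficient
\[
g(y_b,s_b)f(y_b,\bar s_{\check b})f(\bar y_{\check b},y_b)f(\bar t-c,y_b)\cdot
f(y_b,\bar x)f(y_b,\bar t).
\]
At $x_a=t_a$, equation \eqref{R1} for $Z_{b,a}$ and the prefactor give
\[
g(x_a,t_a)f(t_a,\bar t_{\check a})f(\bar x_{\check a},t_a)f(t_a-c,\bar y)\cdot
f(\bar y,t_a)f(\bar s,t_a).
\]
By \eqref{ff} these are the coefficients in \eqref{R1} and \eqref{R2}. The right-hand side of
\eqref{dual} is thus admissible, and \eqref{dual} follows.

Now substitute the three proved sums for $Z_{b,a}$ in \eqref{dual}. The set $\bar w$ becomes
$\bar\eta-c$, so by translation invariance \eqref{S1} becomes \eqref{S3} and \eqref{S2} becomes
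\eqref{S4}. The sum \eqref{S5} becomes \eqref{S6}, because
\[
f(\bar y,\bar x)f(\bar s,\bar t)\,f(\bar t-c,\bar s_{\so})f(\bar x-c,\bar y_{\st})
=f(\bar s_{\st},\bar t)f(\bar y_{\so},\bar x).
\]
Theorem~\ref{T-sum} is proved. \qed

\section{Proofs of the integral representations\label{S-Int}}

Let $\Phi(z_1,\dots,z_n)$ be symmetric, and regular when every $z_j$ is near a point of $\bar\xi$.
Cauchy's formula gives
\begin{equation}\label{Cauchy}
\begin{aligned}
\oint_{\bar\xi}\Phi(\bar z)f(\bar z,\bar\xi)\,d\mu_n(\bar z)
&=\sum\Phi(\bar\xi_{\so})f(\bar\xi_{\so},\bar\xi_{\st}),&\qquad\#\bar\xi_{\so}&=n,\\
\oint_{\bar\xi}\Phi(\bar z)f(\bar\xi,\bar z)\,d\mu_n(\bar z)
&=(-1)^n\sum\Phi(\bar\xi_{\st})f(\bar\xi_{\so},\bar\xi_{\st}),&\qquad\#\bar\xi_{\st}&=n.
\end{aligned}
\end{equation}
Indeed, the density of $d\mu_n$ is regular inside the contours and vanishes when two variables
coincide. So the $z_j$ must take distinct values in $\bar\xi$, and each subset occurs $n!$ times.
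The density cancels the factors $f$ between elements of that subset.

In \eqref{I1}--\eqref{I4} take for $\Phi$ the product of the three determinants, which has the
required regularity by (K1). After \eqref{Cauchy} is applied, (K3) reduces $K_{a+b}$ to
\[
(-1)^bK_a(\bar w_{\st}|\bar t),\qquad(-1)^aK_b(\bar y|\bar w_{\so}),\qquad
(-1)^aK_b(\bar\eta_{\st}-c|\bar s),\qquad(-1)^bK_a(\bar x|\bar\eta_{\so}),
\]
respectively. The four integrals are therefore the sums \eqref{S1}--\eqref{S4}. \qed

\section{Proof of the recursion formulas\label{S-Rec}}

\subsection{Proof of Proposition~\ref{P-Z}\label{S-Lat}}

{\sl Symmetry.} We use the standard argument. Equation \eqref{YB}, applied row by row, gives
\begin{align*}
R_{\alpha\beta}(u,v)T_\alpha(u)T_\beta(v)&=T_\beta(v)T_\alpha(u)R_{\alpha\beta}(u,v),\\
\hat T_\alpha(u)\hat T_\beta(v)R_{\alpha\beta}(u,v)&=R_{\alpha\beta}(u,v)\hat T_\beta(v)\hat T_\alpha(u),\\
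T_\alpha(u)R_{\alpha\beta}(u,v)\hat T_\beta(v)&=\hat T_\beta(v)R_{\alpha\beta}(u,v)T_\alpha(u).
\end{align*}
Take the matrix elements $\langle22|\cdot|33\rangle$, $\langle22|\cdot|11\rangle$ and
$\langle22|\cdot|31\rangle$, respectively. In the first two, $R$ acts as the scalar $f(u,v)$. In the
third, $\mathbf P$ drops out on both sides because $2\ne3$ and $2\ne1$. Hence all the operators in
\eqref{Z-def} commute, and the columns may be placed in any order. Also by \eqref{YB}, moving
$R_{j,j+1}(w_j,w_{j+1})$ through the columns interchanges the rows $j$ and $j+1$. If both rows
belong to $\bar s$, or both to $\bar x$, this matrix acts on the two boundary vectors by the same
scalar. This proves (i).

{\sl Residues.} The weights have only simple poles, at $w_j=y_k$ and $w_j=t_k$, and each pole
comes from an exchange of colours at one crossing. The mixed ones are those allowed in (ii).

Make $s_b$ the lowest row and $y_b$ the leftmost column, and let them exchange colours, with weight
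$g(y_b,s_b)$. The column now has colour $2$. It meets only rows of colour $2$, and contributes
$f(y_b,\bar s_{\check b})f(y_b,\bar x)$. The row now has colour $3$. It meets the other
$\bar y$-columns, which also have colour $3$, and contributes $f(\bar y_{\check b},s_b)$. It cannot
exchange colours with a $\bar t$-column, because that column must leave the lattice with colour $2$
right after the crossing. The rest of the lattice is that of $Z_{a,b-1}$, and we get \eqref{R1}.

Next make $x_a$ the top row and $t_a$ the leftmost of all the columns, and let them exchange
colours, with weight $g(x_a,t_a)$. The column now has colour $2$ and contributes
$f(\bar x_{\check a},t_a)f(\bar s,t_a)$. The row now has colour $1$. It cannot exchange colours with a
$\bar y$-column, which must leave with colour $2$, and the other $\bar t$-columns contribute
$f(x_a,\bar t_{\check a})$. The rest of the lattice is that of $Z_{a-1,b}$, and we get \eqref{R2}.

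{\sl Decay.} Return to the original order of the columns and let $\lambda\to\infty$ in
\eqref{shift}. Exchanges at the crossings $(s,y)$ and $(x,t)$ get weight zero, and the other weights
do not change. Colour $1$ does not occur to the left of the $\bar t$-columns, so an $\bar x$-row can no
longer acquire it. If $a=0$, no exchange is left at all, so an $\bar s$-row cannot acquire colour $3$.
In both cases the limit is zero. \qed

\subsection{Proof of Proposition~\ref{P-rec}}

The symmetry, the position of the poles and \eqref{Rec1} have just been proved. Every line changes
its colour, so it carries at least one weight $g$. This gives the decay in each argument.

For \eqref{Rec2} we use \eqref{S2}. The terms singular at $s_b=t_a$ have
$\bar w_{\st}=\{\bar w_{\rm ii},s_b\}$. By (K2), the residue equals
$c\,f(\bar s_{\check b},t_a)f(t_a,\bar t_{\check a})$ times
\[
(-1)^a\sum\Bigl[f(\bar x,t_a)K_a(\bar w_{\rm ii}-c,t_a-c|\bar x)\Bigr]\,
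K_{a-1}(\bar w_{\rm ii}|\bar t_{\check a})K_b(\bar y|\bar w_{\so})f(\bar w_{\so},\bar w_{\rm ii}),
\]
where the sum is over partitions of $\{\bar s_{\check b},\bar x\}$. As in \cite{BelPRS12}, we expand
in partial fractions in $t_a$. The bracket vanishes at infinity, and the zeros of $f(\bar x,t_a)$
cancel the poles of $K_a$. Only the poles $t_a=x_p$ remain, so by (K3) the bracket equals
\[
-\sum_{p=1}^ag(x_p,t_a)f(\bar x_{\check p},x_p)\,K_{a-1}(\bar w_{\rm ii}-c|\bar x_{\check p}).
\]
For each $p$, the sum over partitions is now \eqref{S2} for
$Z_{a-1,b}(\bar t_{\check a};\bar x_{\check p}|\{\bar s_{\check b},x_p\};\bar y)$. \qed

\section*{Conclusion}

Along the translation \eqref{shift}, the highest coefficient obeys a recursion as simple as that of
the domain wall partition function. Two direct checks and one symmetry then give all six sums, and
the integrals follow without moving a contour. Since one-term residues are also known in higher rank
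\cite{HutLPRS17}, the same characterization may be useful there. We have not studied that case, nor
the trigonometric one, where the translation becomes a dilation and condition (iii) would have to be
reconsidered.

\appendix

\section{Properties of $K_n$\label{A-K}}

The following facts are standard. We prove them for completeness.
\begin{itemize}
\item[(K1)] $K_n(\bar u|\bar v)$ is symmetric in $\bar u$ and in $\bar v$, and invariant under a
common translation of all arguments. Its only poles are simple poles at $u_j=v_k$.
\item[(K2)] At $u_n=v_n$,
\[
K_n(\bar u|\bar v)\simeq g(u_n,v_n)f(u_n,\bar v_{\check n})f(\bar u_{\check n},v_n)\,
K_{n-1}(\bar u_{\check n}|\bar v_{\check n}).
\]
\item[(K3)] $K_{n+1}(\bar u,z-c|\bar v,z)=-K_n(\bar u|\bar v)$.
\item[(K4)] Shift some of the arguments by $\lambda$, and assume that for large $\lambda$ the $u_j$
differ from each other and from the $v_k$. Then $K_n$ is bounded as $\lambda\to\infty$. It tends to
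zero if $\bar u$ and $\bar v$ contain different numbers of shifted elements.
\end{itemize}

{\sl Proof.} Absorb $h(\bar u,\bar v)$ into the rows of the determinant \eqref{K-def}. The entries
become $g(u_j,v_k)h(u_j,\bar v_{\check k})$. The determinant is antisymmetric in each set, which
cancels the poles of the prefactor and gives (K1).

All entries of the last row except the diagonal one contain $h(u_n,v_n)$. Expanding along this row,
we get
\begin{gather*}
K_n(\bar u|\bar v)=g(u_n,v_n)\,\rho\,K_{n-1}(\bar u_{\check n}|\bar v_{\check n})+h(u_n,v_n)\,Q,\\
\rho=g(u_n,\bar u_{\check n})h(\bar u_{\check n},v_n)\cdot g(\bar v_{\check n},v_n)h(u_n,\bar v_{\check n}),
\end{gather*}
where $Q$ is regular at $u_n=v_n$ and at $u_n=v_n-c$. At $u_n=v_n$ we have
$\rho=f(\bar u_{\check n},v_n)f(u_n,\bar v_{\check n})$, which gives (K2). At $u_n=v_n-c$ we have
$\rho=1$, $g(u_n,v_n)=-1$ and $h(u_n,v_n)=0$, which gives (K3).

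Counting powers in \eqref{K-def} shows that $K_n=O(1/v_n)$ as $v_n\to\infty$. So (K1) and (K2) give
the partial fraction expansion
\[
K_n(\bar u|\bar v)=\sum_{p=1}^ng(u_p,v_n)f(u_p,\bar v_{\check n})f(\bar u_{\check p},u_p)\,
K_{n-1}(\bar u_{\check p}|\bar v_{\check n}).
\]
By iteration, $K_n$ is a sum over permutations $\sigma$ of $\prod_jg(u_{\sigma(j)},v_j)$ times
products of factors $f(u_j,v_k)$ and $f(u_j,u_k)$. Each factor is bounded under the shift. If the
numbers of shifted elements differ, then in every term some $g$ pairs a shifted variable with an
unshifted one, and tends to zero. This proves (K4). \qed

\end{document}
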